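\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\begin{document}
\title{Deformations of smooth metrics in five or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two $C^\infty$ metrics of the same signature in dimension $n\ge5$ are locally related by a diffeomorphism and a deforming matrix $\Omega\delta+\varphi$ with $\varphi$ antisymmetric. For $n\ge6$ the factor $\Omega$ can be prescribed. In these dimensions this removes the analyticity hypothesis from the Llosa--Soler deformation law, in every signature.
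\end{abstract}

\section{Introduction}
A metric in $n$ dimensions has $n(n-1)/2$ degrees of freedom, as many as an antisymmetric matrix. For $n=2$ the theorem of Gauss on conformal flatness turns this count into a normal form. Pugliese, Stornaiolo and Capozziello \cite{PSC} proposed to extend that theorem to arbitrary pairs of metrics by means of matrices of scalar fields. With unrestricted matrices this is linear algebra. With matrices carrying only the right number of fields it is a determined system of nonlinear partial differential equations, and the published existence theorems known to us require analytic data.

Here we solve that system for smooth data in every dimension $n\ge5$. We first state the result and write down the equations. We then construct localized wave packets on a suitable background and use their backreaction to remove the error of an approximate solution.

\section{Deformations}
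Following \cite{PSC,CS}, a first deforming matrix $\phi^A{}_B$ acts on a vielbein of $g$ and produces the metric $\tilde g=g(\phi\,\cdot,\phi\,\cdot)$. If $\phi^A{}_B=\Omega\delta^A_B+\varphi^A{}_B$ with $\varphi_{AB}=-\varphi_{BA}$, the mixed terms cancel, and one obtains the case $\epsilon=1$ of
\begin{equation}\label{law}
\tilde g=\Omega^2g+\epsilon\,g(\varphi\,\cdot,\varphi\,\cdot)=\Omega^2 g-\epsilon F^2,\qquad \epsilon=\pm1 .
\end{equation}
Here $F$ is the two-form with components $\varphi_{AB}$, and $F^2_{ab}=F_{ac}g^{cd}F_{db}$. For Riemannian $g$ the nonzero eigenvalues of $\varphi^2$ occur in pairs. A generic metric can therefore take the form (\ref{law}) only after a diffeomorphism.

\subsection{Deformations of analytic metrics}
Coll \cite{Coll} conjectured that every metric is locally a two-form deformation of a metric of constant curvature. Coll, Llosa and Soler \cite{CLS} treated three dimensions. Llosa and Soler \cite{LS} showed in any dimension that an analytic metric can be locally deformed by (\ref{law}) to constant curvature, subject to a scalar constraint on $\Omega$ and $F$; see also \cite{LC}. Their proof uses the Cauchy--Kovalevskaya theorem. They left the $C^\infty$ case open and suggested a reduction to a symmetric hyperbolic system, in the manner of DeTurck and Yang \cite{DY}. The linearized system (\ref{lin}) below is not hyperbolic, however: its diagonal contains complex vector fields of Lewy type.

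\subsection{Deformations of smooth metrics}
\begin{theorem}\label{main}
Let $(M,g)$ and $(M',h)$ be $C^\infty$ semi-Riemannian manifolds of the same dimension $n\ge5$ and the same signature. Let $o\in M$, $o'\in M'$ and $\epsilon=\pm1$. There are a $C^\infty$ diffeomorphism $\psi$ from a neighbourhood of $o$ onto a neighbourhood of $o'$, a $C^\infty$ function $\Omega>0$ and a $C^\infty$ field $\varphi$ of $g$-antisymmetric endomorphisms such that
$$\psi^*h=\Omega^2g+\epsilon\,g(\varphi\,\cdot,\varphi\,\cdot).$$
If $n\ge6$, then $\Omega$ may be any positive smooth function given in advance.
\end{theorem}

We do not assert that $\psi(o)=o'$. Taking $h$ of constant curvature, or $g$ flat and $\Omega=1$, gives the following.

\begin{corollary}
Every smooth metric in dimension $n\ge5$ can be locally deformed by (\ref{law}) into a metric of any given constant curvature. If $n\ge6$, it has near every point coordinates $x^A$ and a vielbein $dx^A+\varphi^A{}_B\,dx^B$ with $\varphi_{AB}=-\varphi_{BA}$.
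\end{corollary}

Several ideas in the proof are classical. Cancelling an error by the quadratic effect of oscillations, and smoothing between steps, are due to Nash \cite{Nash}. Repeated correction at nearly constant frequency is in the spirit of K\"all\'en \cite{Kallen}. Gaussian approximate solutions come from H\"ormander \cite{Hor}. The reduction to oscillator models comes from the theory of double characteristics \cite{BdM,Sj}, where lower order terms are known to affect solvability \cite{Stein}. What we add is a way to combine them for a determined system while inverting its linearization only near finitely many fields of covectors.

We assume $n\ge6$ until Section~\ref{five}.

\subsection{The deformation equations}
Take coordinates centred at $o$ and $o'$. Split $(\R^n,g(0))$ orthogonally into nondegenerate planes and, if $n$ is odd, one line. Call these the \emph{blocks}. Since $n\ge5$, the first two planes can be taken definite. Assign distinct positive numbers $\lambda$ to the blocks as follows: $\lambda=\Omega(0)^2$ on the line, and $\epsilon(\lambda-\Omega(0)^2)$ is positive on definite planes and negative on Lorentzian ones. After a linear change of coordinates at $o'$, the form $h_0=h(0)$ is the orthogonal sum of the forms $\lambda g(0)$ on the blocks.

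Replace the components of the data by $g(sx)$, $h(sx)$, $\Omega(sx)$, with $s\ge0$ small. If $u$ solves the rescaled problem for some $s>0$, then $\psi(x)=su(x/s)$ solves the original one.

Put $G=u^*h$. For $(g,G)$ near $(g(0),h_0)$, the operator $g^{-1}G$ has one spectral subspace near each block. These subspaces are orthogonal for both metrics. Choose a frame $e_a$ adapted to them, depending analytically on $(g,G)$, as follows. In the $j$th plane, $e_{2j-1}$ and $e_{2j}$ are $g$-null; they are complex conjugate if the plane is definite and real otherwise. If $n$ is odd, $e_n$ is real and spans the line. We write $a'$ for the other index in the plane of $a$ (with $n'=n$ for the line), $\lambda_a$ for the number assigned to the block, and $e_{\bar a}=\overline{e_a}$. Define
\begin{equation}\label{Phi}
\Phi_a(u)=\tfrac12\,(G-\Omega^2g)(e_a,e_a).
\end{equation}
Then $\Phi$ takes values in the $n$-dimensional real space $\mathcal R=\{f\in\mathbb C^n:f_{\bar a}=\overline{f_a}\}$.

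It suffices to solve $\Phi(u)=0$ with $u$ close to the identity in $C^1$. Indeed, $G=\Omega^2g$ then holds on the line. On each plane $G$ and $g$ have the same null directions, so $G=\lambda(x)g$ there. A plane carries a smooth antisymmetric $J$ with $g(J\cdot,J\cdot)=g$ if it is definite and $g(J\cdot,J\cdot)=-g$ if it is Lorentzian. We take $\varphi=|\lambda(x)-\Omega^2|^{1/2}J$ on each plane and $\varphi=0$ on the line.

Write a variation of $u$ as $du(X)$, and represent $X$ by its components $X_a=G(X,e_a)$. The Taylor expansion is
$$\Phi(u+du(X))\sim\Phi(u)+LX+\sum_{k\ge2}\Phi^{(k)}(X,\dots,X),$$
where $\Phi^{(k)}$ is symmetric and $k$-linear in the $1$-jets of its arguments. Let $\nabla$ be the connection of $G$, and $\nabla_{e_a}e_a=\sum_b\Gamma_a^be_b$. There is no summation convention from now on. The variation of $G$ is $\mathcal L_XG$, and $\frac12(\mathcal L_XG)(e_a,e_a)=G(\nabla_{e_a}X,e_a)$. Hence
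\begin{equation}\label{lin}
(LX)_a=e_aX_a-\sum_b\Gamma_a^bX_b+(\mathcal EX)_a .
\end{equation}
The first order operator $\mathcal E$ comes from the variation of $e_a$. Only the component of this variation in the block of $e_a$ contributes, and that component is parallel to $e_a$. So the coefficients of $\mathcal E$ are multiples of the $\Phi_a(u)$. Also, for null $e_a$, the identity $G(\nabla_{e_a}e_a,e_a)=e_a\Phi_a$ shows that $\Gamma_a^{a'}$ is a combination of $\Phi_a$ and $e_a\Phi_a$.

\subsection{Choice of the background}
For a real covector $\xi$ at $x$ put $\xi_a=\xi(e_a(x))$. With the Poisson bracket $\{f,f'\}=\partial_\xi f\cdot\partial_xf'-\partial_xf\cdot\partial_\xi f'$, define
\begin{gather*}
\beta=\sum_{a\ne1,2}\frac{\Gamma_2^a\Gamma_a^1}{\xi_a},\qquad B=-i\{\xi_1,\xi_2\}=-i\,\xi([e_1,e_2]),\\
B'=-i\{\beta,\bar\beta\}+\frac{|\{\beta,\xi_1\}|^2-|\{\beta,\xi_2\}|^2}{B}.
\end{gather*}
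We say that $\xi$ has \emph{type 1} if
\begin{equation}\label{type}
\xi_1=\xi_2=0,\qquad \xi_a\ne0\ \ (a\ne1,2),\qquad \beta=0,\qquad B>0,\qquad B'>0 .
\end{equation}
Its \emph{polarization} $\mathbf e$ has $X_1=1$ and all other components zero. Type 2 is defined in the same way, with the indices $3,4$ in place of $1,2$. The \emph{backreaction} of $\xi$ is the vector $\nu\in\mathcal R$ defined at $x$ by
\begin{equation}\label{nu}
\Phi^{(2)}\big(e^{i\tau\xi\cdot x}\mathbf e,\ e^{-i\tau\xi\cdot x}\bar{\mathbf e}\big)=\tau^2\nu+O(\tau),\qquad\tau\to\infty .
\end{equation}
Conjugation of vectors is always taken with respect to $\mathcal R$.

\begin{lemma}\label{background}
For $s=0$ there are an analytic solution $u_0=x+O(|x|^2)$ of $\Phi=0$ and covectors $\alpha_1,\dots,\alpha_n$ at the origin, each of type 1 or 2, such that:
\begin{itemize}
\item[(i)] $\partial_\xi\beta(\alpha_r)\cdot\alpha_{r'}\ne0$ whenever $r\ne r'$ and the two have the same type, $\beta$ being the function for that type;
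\item[(ii)] their backreactions $\nu_1,\dots,\nu_n$ form a basis of $\mathcal R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{lin}), a hyperplane whose conormal has all $\xi_a\ne0$ is noncharacteristic. By the Cauchy--Kovalevskaya theorem, a polynomial $x+O(|x|^2)$ of degree $k$ with $\Phi=O(|x|^k)$ is therefore the $k$-jet of an analytic solution.

Let $x^a$ be the complex linear coordinates dual to $e_a(0)$. Add to a solution a real homogeneous polynomial $Y$ of degree $k\ge2$, and put $Y_a=h_0(Y,e_a(0))$. Then $\Phi_a$ changes by $\partial_aY_a+O(|x|^k)$, so we require $\partial_aY_a=0$ for each $a$. For $a,b$ in different blocks, first order perturbation theory gives, to leading order,
$$G(\delta e_a,e_b)=\frac{\lambda_b}{\lambda_a-\lambda_b}(\partial_aY_b+\partial_bY_a).$$
The Christoffel symbols contribute $\partial_a^2Y_b$ to $G(\nabla_{e_a}e_a,e_b)$. Thus, up to $O(|x|^{k-1})$,
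\begin{equation}\label{var}
\begin{aligned}
\delta\,G(\nabla_{e_a}e_a,e_b)&=\frac{\lambda_a}{\lambda_a-\lambda_b}\,\partial_a^2Y_b,\\
\delta\,G([e_1,e_2],e_b)&=\frac{\lambda_b}{\lambda_1-\lambda_b}\,\partial_b(\partial_1Y_2-\partial_2Y_1)\qquad(b>2).
\end{aligned}
\end{equation}
In particular $\delta\Gamma_a^b$ is a nonzero constant times $\partial_a^2Y_{b'}$.

\emph{The backreaction.} Let $\xi_1=\xi_2=0$ and $du=1+v\otimes\xi$, with $v$ in the first plane. Then $\delta G=v^\flat\otimes\xi+\xi\otimes v^\flat+h_0(v,v)\,\xi\otimes\xi$, where $v^\flat=h_0(v,\cdot)$. To second order in $v$,
$$2\Phi_a=\delta G(e_a,e_a)+\sum_{E}\frac{(g|_E)^{-1}\big(\delta G(e_a,\cdot),\delta G(e_a,\cdot)\big)}{\lambda_a-\lambda_E},$$
where $E$ runs over the blocks not containing $e_a$. For $a>2$ this equals $\lambda_a(\lambda_a-\lambda_1)^{-1}h_0(v,v)\xi_a^2$. For $a=1,2$ it is a multiple of $h_0(v,e_a)^2$. Polarizing at $(v,\bar v)$ with $v\parallel e_2$, we find at the origin
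\begin{equation}\label{nu0}
\nu_1=\nu_2=0,\qquad \nu_a=c\,\frac{\lambda_a}{\lambda_a-\lambda_1}\,\xi_a^2\quad(a>2)
\end{equation}
for the components of $\nu$, with a real constant $c\ne0$.

\emph{The quadratic terms.} Start from $u=x$ and take $k=2$. For $a>2$, the coefficient of $(x^2)^2$ in $Y_{a'}$ and those of $(x^a)^2$ and $x^1x^a$ in $Y_2$ are independent complex parameters. By (\ref{var}) the numbers $k_a=\Gamma_2^a\Gamma_a^1(0)$ can take arbitrary complex values. A generic $Y$ therefore has two properties, together with their analogues for type 2:
\begin{itemize}
\item $B$ is not identically zero on $\{\xi_1=\xi_2=0\}$ at the origin;
\item all $2\times2$ minors of the matrix with columns $(k_a,\overline{k_{\bar a}})$, $a>2$, are nonzero.
\end{itemize}
In the variables $\zeta_a=1/\xi_a$, the equation $\beta=0$ defines the real vector space
$$V=\Big\{\zeta:\ \zeta_{\bar a}=\overline{\zeta_a},\ \sum_{a>2}k_a\zeta_a=0\Big\}.$$
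Its complexification is cut out by the two rows of that matrix. A nonzero combination of the rows has at least $n-3\ge3$ nonzero entries. So the functions $\zeta_a|_V$ are pairwise linearly independent. The functions $1/\zeta_a$ then have distinct polar hyperplanes, and are linearly independent on every open subset of $V$. The same holds for the functions $1/\zeta_a^2$.

It follows that $B$ is not identically zero on $V$, and that $\partial_\xi\beta(\xi)\cdot\xi'=-\sum k_a\zeta_a^2/\zeta_a'$ is not identically zero on $V\times V$. Thus $n-2$ generic points of $V$ give covectors with $B\ne0$ that satisfy (i). By (\ref{nu0}) their backreactions span $\{f\in\mathcal R:f_1=f_2=0\}$. Changing their signs, we make $B>0$. We do the same for type 2. The two families of backreactions together span $\mathcal R$, and we select a basis from them.

\emph{The cubic terms.} It remains to arrange $B'>0$. Add to the $3$-jet the term $Y_{5'}=t\,x^1(x^2)^2$, with $t$ real, and its conjugate. By (\ref{var}), among the coefficients entering the two functions $\beta$, only $\Gamma_2^5$ changes to first order in $x$. At each selected covector of type 1, $d\beta$ changes by $c't\,dx^1$ with $c'\neq0$, and the $d\xi_a$ do not change. Now $\{x^1,\xi_1\}=-1$ and $\{x^1,\xi_2\}=\{x^1,x^2\}=0$. Hence $B'=|c'|^2t^2/B+O(t)$, which is positive for large $t$. The term $Y_{5'}=t\,x^3(x^4)^2$ does the same for type 2 without affecting type 1.
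\end{proof}

These properties are stable. For nearby jets, project each selected $\zeta$ onto the perturbed space $V$, which still has real codimension two. This makes $\alpha_r$ and $\nu_r$ smooth functions of $(s,x,j^2u(x))$. We fix $s_0,R_0,r_0>0$ so small that (\ref{type}), (i) and (ii) hold with uniform bounds for
$$0\le s\le s_0,\qquad |x|\le3R_0,\qquad \|u-u_0\|_{C^3}\le r_0 .$$
Let $X^0_a=-x^a\big(\sum_r\nu_r(0)\big)_a$, computed at $u_0$ and $s=0$. By (\ref{lin}) and continuity we may also assume
\begin{equation}\label{X0}
LX^0=-\sum_rd_r\nu_r,\qquad d_r\ge\tfrac12 .
\end{equation}
Put $U=\{|x|<R_0\}$. We extend $X^0$ and all coefficient functions to $\R^n$ by composing them with a fixed smooth map $\R^n\to\{|x|<3R_0\}$ that has bounded derivatives and is the identity for $|x|\le2R_0$.

\subsection{Approximate solutions}
Let $\omega$ be a large parameter and $\sigma=\omega^\delta$, where $\delta>0$ is a small constant fixed below. We call $u=u_0+w$ an \emph{$(\omega,N)$-approximate solution} if $\|w\|_{C^3(\R^n)}\le r_0$, the Fourier transform of $w$ is supported in $|\xi|\le\sigma$, and $|\Phi(u)|\le\omega^{-4N}$ on $\overline U$.

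\begin{proposition}\label{step}
There are $\delta\in(0,1/12)$ and $N_0\ge14$ such that every $N\ge N_0$ has a threshold $\omega(N)$ with the following property. If $0\le s\le s_0$, $\omega\ge\omega(N)$ and $u$ is $(\omega,N)$-approximate, then there is a real $w'$, with Fourier transform supported in $|\xi|\le\omega^2$, such that
$$\|w'\|_{C^0(\R^n)}\le\omega^{-N/2},\qquad |\Phi(u+w')|\le\omega^{-P}\ \text{ on }\overline U,\qquad P=8(N+1)/\delta .$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge6$]
Take $\omega_0\ge\omega(N_0)$ large. Since $\Phi(u_0)=O(s)$, we can choose $s>0$ so that $u_0$ is $(\omega_0,N_0)$-approximate. Put $\omega_{k+1}=\omega_k^{2/\delta}$. Put $N_{k+1}=N_k+1$ if $\omega_{k+1}\ge\omega(N_k+1)$, and $N_{k+1}=N_k$ otherwise. Then $\omega_k\ge\omega(N_k)$ and $N_k\to\infty$.

Given an $(\omega_k,N_k)$-approximate $u_k$, let $u_{k+1}=u_k+w_k'$ be given by the proposition. Bernstein's inequality yields
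$$\|w'_k\|_{C^l}\le C_l\,\omega_k^{2l-N_k/2}.$$
The $C^3$ norms have sum $O(1/\omega_0)<r_0$, so $u_{k+1}$ is $(\omega_{k+1},N_{k+1})$-approximate. Since $N_k\to\infty$, the sequence converges in every $C^l$. Its limit solves $\Phi(u)=0$ on $U$. For $R_0$ small and $\omega_0$ large, the limit is a diffeomorphism of $U$ onto a neighbourhood of the origin.
\end{proof}

The next four subsections prove the proposition. Throughout them, an exponent $C$ depends only on $n$. Multiplicative constants may depend on $N$ and on the number of derivatives. They do not depend on $\omega$, $s$, $u$, or on the labels and centres introduced below. An error is \emph{negligible} if it can be made smaller than any prescribed power of $1/\omega$ by truncating the series involved late enough.

A function is \emph{slow} if $|\partial^kf|\le C_k\sigma^k$ for all $k$. By Bernstein's inequality, smooth functions of $(s,x,j^3u)$ are slow. This covers the coefficients of $L$ and $\Phi^{(k)}$, as well as $\alpha_r$, $\partial\alpha_r$ and $\nu_r$. Interpolation on $\overline U$ between $C^0$ and $C^{2k}$ gives
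\begin{equation}\label{res}
|\partial^k\Phi(u)|\le C_k\,\omega^{-2N}\sigma^k .
\end{equation}
By Taylor's formula of high order, (\ref{res}) also holds within distance $O(\omega^{-1/3})$ of $U$.

\subsection{Frequencies}
Fix integers $K>P$ and $J>2P/\delta$, and put $I=nJ$. Let $\theta$ be the largest integer for which $\Theta=\theta^{2n+1}$ satisfies $\Theta^{I+1}\le\sigma^{1/2}$. Thus $\theta$ grows like a small positive power of $\omega$. Put $\mu_i=\sigma\omega\Theta^i$ for $0\le i\le I$, and let $r(i)\in\{1,\dots,n\}$ be the residue of $i$ modulo $n$.

A \emph{generator of index} $i\in\{1,\dots,I\}$ is a vector in $\R^n$ whose only nonzero entry is in position $r(i)$ and equals
$$\pm\mu_i(1+\kappa/\sigma),\qquad \kappa\in\{1,\dots,\theta^{2n}\}.$$
A \emph{label} $t$ is a sum of at most $K$ generators. We associate with it the one-form $\alpha^t=\sum_rt_r\alpha_r$ and the size $\tau=\max_r|t_r|$.

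The scales $\mu_1/\sigma,\dots,\mu_I/\sigma,\mu_1,\dots,\mu_I$ increase by factors of at least $\Theta$. They enter a label with integer coefficients of modulus at most $K\Theta/\theta$, and each scale enters only one entry. For large $\omega$ this has three consequences.
\begin{itemize}
\item[(F1)] A label is zero only if all these integer coefficients vanish.
\item[(F2)] Every nonzero entry satisfies $\omega\le|t_r|\le\sigma^2\omega$.
\item[(F3)] Of two nonzero entries, the smaller is $O(1/\theta)$ times the larger.
\end{itemize}

For $\sqrt\omega\le\Lambda\le\sigma\sqrt\omega$, we write $f\in\W_t(\Lambda)$ if
$$|D_{j_1}\cdots D_{j_k}f|\le C_k\Lambda^k\quad\text{for all }k\ge0,\qquad D_j=\partial_j-i\alpha^t_j .$$
For $t\ne0$ we also require that $\tau=O(\Lambda^2)$ and that $f$ be supported within distance $O(\omega^{-1/3})$ of $U$. Slow functions belong to $\W_0$. Leibniz's rule gives $\W_t\W_{t'}\subset\W_{t+t'}$, and $\partial_j\W_t\subset\omega^2\W_t$.

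We denote by $\W(\Lambda)$ the formal sums $\sum_tf_t$ for which these bounds hold after summation over $t$. Such a sum is \emph{real} if $f_{-t}=\overline{f_t}$. The projection $\Pi_0$ selects the label $0$, and $\Pi'=1-\Pi_0$.

\subsection{Wave packets}
For a Schwartz function put $\|F\|_k=\sum_{|\gamma|+|\gamma'|\le k}\|z^\gamma\partial^{\gamma'}F\|_{L^2}$. We write $F\in\Sch(m)$ if $\|F\|_k\le C_km^k$ for all $k$.

\begin{lemma}\label{packets}
If $\delta$ is small enough, depending only on $n$, the following hold.
\begin{itemize}
\item[(a)] For each label $t\ne0$ there is a linear operator $R_t:\W_t(\Lambda)\to\omega^C\W_t(\Lambda)$, independent of $\Lambda$, such that $LR_t-1$ is negligible and $R_{-t}\bar f=\overline{R_tf}$.
\item[(b)] Let $t$ be a generator with $t_r=\tau>0$, and let $y$ be within $\omega^{-1/3}$ of $U$. There is a packet
$$\Psi_y=e^{i\tau\alpha_r(y)\cdot(x-y)}F\big(\sqrt\tau(x-y)\big)\in\W_t(\sqrt\tau),\qquad F-p_y\mathbf e\in\omega^{-1/4}\Sch(1),$$
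with $L\Psi_y$ negligible. Here $\mathbf e$ is the polarization of $\alpha_r$. The Gaussian $p_y$ has $L^2$ norm one, is independent of $\tau$, and is a slow function of $y$ with values in Schwartz space.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Localization.} By conjugation we may assume that the entry of $t$ of largest modulus is $t_r=\tau>0$. Put $\varrho=\tau^{-1/2}$ and $x=y+\varrho z$, and write functions as $e^{i\alpha^t(y)\cdot(x-y)}F(z)$. Since $\partial\alpha^t/\tau$ is slow, $\varrho D_j$ acts on $F$ as $\partial_{z_j}+\sum_lm_{jl}(z)z_l$, where the $m_{jl}$ are bounded with all their derivatives.

Cut $f\in\W_t(\Lambda)$ by a partition of unity at scale $\varrho$. This gives $O(\omega^C)$ pieces, with profiles in $\Sch(m)$, where $m=1+\varrho\Lambda\le2\sigma$. Conversely, a profile in $\Sch(m)$, cut off to $|x-y|\le\omega^{-1/3}$, gives an element of $\omega^C\W_t(\Lambda)$. The cutoff acts only where $|z|\ge\omega^{1/6}/2$, so its effect is negligible. It is therefore enough to work with profiles.

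We call an operator $O(\varrho^k)$ if it maps $\Sch(m)$ into $\varrho^k\sigma^C\Sch(m)$ for $1\le m\le2\sigma$. Below we sum Neumann series for finitely many kinds of operators that are $O(\varrho)$. We choose $\delta$ so small that each of them gains at least a factor $\omega^{-1/4}$. The truncated series then invert up to negligible errors, with exponents $C$ independent of the truncation.

Evaluate symbols at $(y,\hat\xi)$, where $\hat\xi=\alpha^t(y)/\tau$, and put $f^\lin=\partial_xf\cdot z-i\partial_\xi f\cdot\partial_z$. Then $[f^\lin,f'^{\,\lin}]=-i\{f,f'\}$. By Taylor's formula $e_a$ acts on profiles as
\begin{equation}\label{ea}
i\varrho^{-2}\big(\xi_a+\varrho\,\xi_a^\lin+O(\varrho^2)\big).
\end{equation}
By (\ref{res}) and Taylor's formula, multiplication by $\Phi(u)$ or $\partial\Phi(u)$ is $O(\varrho^6)$. So $\mathcal E$, and $\Gamma_a^{a'}$ for null $e_a$, are $O(\varrho^4)$.

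\emph{Both types occur in $\alpha^t$.} For each $a$, every $\alpha_{r'}(e_a)$ is either zero or bounded away from zero, and at least one term of $\alpha^t(e_a)$ is nonzero. By (F2) and (F3), $|\xi_a|\ge c\sigma^{-2}$ for all $a$. So $L=i\varrho^{-2}(\mathrm{diag}(\xi_a)+O(\varrho))$ is inverted by a Neumann series.

\emph{Only one type occurs.} Say it is type 1. Then $\xi_1=\xi_2=0$ and $\hat\xi=\alpha_r(y)+O(1/\theta)$. Put $\sa=\xi_1^\lin$, so that $\sa^*=\xi_2^\lin$ and $[\sa,\sa^*]=B\ge c>0$. By (\ref{ea}), the block of $L$ with indices $a>2$ has the approximate inverse
$$-i\varrho^2\Big(\mathrm{diag}\big(\xi_a^{-1}+\varrho(\xi_a^{-1})^\lin\big)+O(\varrho^2)\Big).$$
Eliminating the $X_a$ with $a>2$ leaves the following operator on $(X_1,X_2)$:
\begin{equation}\label{schur}
i\begin{pmatrix}\varrho^{-1}\sa+O(1)&O(\varrho^2)\\[2pt]
\varrho^2\big(\beta+\varrho\beta^\lin+O(\varrho^2)\big)&\varrho^{-1}\sa^*+O(1)\end{pmatrix}.
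\end{equation}
A metaplectic operator, taken from a compact family, turns $\sa/\sqrt B$ into the standard annihilation operator in $z_1$. Such operators are uniformly bounded for each norm $\|\cdot\|_k$. In the standard form, $(\sa\sa^*)^{-1}$ is a bounded multiplier in the Hermite basis. Hence $(\sa\sa^*)^{-1}$ and the right inverse $\sa^{-1}=\sa^*(\sa\sa^*)^{-1}$ are $O(1)$.

Suppose first that $t$ has a second nonzero entry, and let $t_{r'}$ be the next largest in modulus. By (F3),
$$\hat\xi=\alpha_r+\frac{t_{r'}}{\tau}\big(\alpha_{r'}+O(1/\theta)\big).$$
Lemma~\ref{background}(i) and (F2) give $|\beta|\ge c\sigma^{-2}$. Set $X_1=p$ and $X_2=\varrho^3q$, and divide the rows of (\ref{schur}) by $i\varrho^{-1}$ and $i\varrho^2$. Up to $O(\varrho)$ the system is
$$\sa p=f,\qquad \beta p+\sa^*q=f'.$$
It has the $O(1)$ right inverse $q=(\sa\sa^*)^{-1}(\sa f'-\beta f)$, $p=(f'-\sa^*q)/\beta$.

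Suppose now that $t_r$ is the only nonzero entry, so that $\beta=0$. Set $X_1=p$ and $X_2=\varrho^4q$, and divide the rows by $i\varrho^{-1}$ and $i\varrho^3$. Up to $O(\varrho)$ the system is
\begin{equation}\label{model}
\sa p=f,\qquad\beta^\lin p+\sa^*q=f'.
\end{equation}
Write $\beta^\lin=\sfc+\gamma_1\sa+\gamma_2\sa^*$, with $\sfc$ commuting with $\sa$ and $\sa^*$. Then $|\gamma_1|=|\{\beta,\xi_2\}|/B$ and $|\gamma_2|=|\{\beta,\xi_1\}|/B$. Consequently
$$[\sfc,\sfc^*]=-i\{\beta,\bar\beta\}+(|\gamma_2|^2-|\gamma_1|^2)B=B'>0.$$
So a metaplectic operator turns $\sa/\sqrt B$ and $\sfc/\sqrt{B'}$ into the annihilation operators in $z_1$ and $z_2$. If $s_0,R_0,r_0$ are small, it can be chosen smoothly in $(s,y,j^3u(y))$. Put $\sfc^{-1}=\sfc^*(\sfc\sfc^*)^{-1}$ and $f''=f'-\gamma_1f$. Substitution shows that
$$p=\sa^{-1}f+\sfc^{-1}(1-\sa^{-1}\sa)f'',\qquad q=(\sa\sa^*)^{-1}(\sa f''-\sfc f)-\gamma_2p$$
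defines a right inverse of (\ref{model}), and it is $O(1)$. In both cases a Neumann series removes the $O(\varrho)$ terms. This proves (a).

For (b), let $p_y$ correspond to the normalized ground state under the last metaplectic operator. Then $\sa p_y=\sfc p_y=0$, so $(p,q)=(p_y,-\gamma_2p_y)$ solves (\ref{model}) with $f=f'=0$. The same Neumann series, with $m=1$, corrects this pair by an element of $\omega^{-1/4}\Sch(1)$ to a solution with negligible error. The components $X_a$ with $a\ge2$ are obtained from $(p,q)$ by operators that are $O(\varrho^2)$.
\end{proof}

\subsection{Backreaction of the packets}
\begin{lemma}\label{back}
Let $1\le i\le I$ and $\omega\le\Lambda^2\le\mu_{i-1}$. Let $c\in\W_0(\Lambda)$ be a real function with $c\ge1$. There is a real $H\in\omega^C\W(\sqrt{\mu_i})$, whose labels are generators of index $i$, such that $LH$ is negligible and
$$\Pi_0\Phi^{(2)}(H,H)-c\,\nu_{r(i)}\in\sigma^{-1/2}\,\W_0(\sqrt{\mu_i})\quad\text{on }\overline U .$$
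\end{lemma}

\begin{proof}
Write $\mu=\mu_i$ and $r=r(i)$. Extend $y\mapsto p_y$ to $\R^n$ like the other coefficients, and put
$$Tc(x)=\mu^{n/2}\int c(y)\,\big|p_y(\sqrt\mu(x-y))\big|^2\,dy .$$
Substitute $y=x-z/\sqrt\mu$ and use $\|p_x\|_{L^2}=1$. The mean value theorem shows that $T-1$ maps $\W_0(\Lambda)$ into $\Lambda\mu^{-1/2}\W_0(\Lambda)$, and $\Lambda\mu^{-1/2}\le\Theta^{-1/2}$. A Neumann series gives a real $\tilde c\in\W_0(\Lambda)$ with $\tilde c\ge1/2$ and $T\tilde c-c$ negligible.

Consider the lattice $\theta^{-1}\mu^{-1/2}\mathbb Z^n$. Number the cosets of its sublattice $\theta\mu^{-1/2}\mathbb Z^n$ by $\kappa=1,\dots,\theta^{2n}$. At each point $y$ of the $\kappa$th coset within $\omega^{-1/3}$ of $U$, place the packet $\Psi_y$ of frequency $\tau_\kappa=\mu(1+\kappa/\sigma)$. Define
$$H=\sum_\kappa(H_\kappa+\overline{H_\kappa}),\qquad H_\kappa=\sum_{y\text{ in coset }\kappa}\Big(\frac{\tilde c(y)}{2\theta^n\tau_\kappa^2}\Big)^{1/2}\Psi_y .$$
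Different cosets carry different labels, so
$$\Pi_0\Phi^{(2)}(H,H)=2\sum_\kappa\Phi^{(2)}(H_\kappa,\overline{H_\kappa}).$$
Distinct centres in one coset are at least $\theta$ packet widths apart. Since $\theta$ is a power of $\omega$ and the profiles are bounded in Schwartz space, the products of such packets are negligible.

By (\ref{nu}), Lemma~\ref{packets}(b) and $\tau_\kappa/\mu=1+O(\sigma^{-1/2})$, each remaining term satisfies
$$\tau_\kappa^{-2}\Phi^{(2)}(\Psi_y,\overline{\Psi_y})=|p_y(z)|^2\,\nu_r(x)+\sigma^{-1/2}F_y(z),\qquad z=\sqrt\mu(x-y),$$
with $F_y\in\Sch(1)$. In the variable $z$ the lattice has density $\theta^n$. The terms $F_y$, summed with weights $\theta^{-n}\tilde c(y)$, therefore contribute an element of $\sigma^{-1/2}\W_0(\sqrt\mu)$.

On $\overline U$ the main term differs negligibly from $\nu_r(x)$ times the sum over the whole lattice,
$$\theta^{-n}\sum_y\tilde c(y)\,\big|p_y(\sqrt\mu(x-y))\big|^2 .$$
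Each derivative of the summand in $x$ or $y$ costs a factor $O(\sqrt\mu)$, while the dual lattice has spacing $2\pi\theta\sqrt\mu$. By Poisson summation the sum equals $T\tilde c$ up to an element of $\theta^{-k}\W_0(\sqrt\mu)$, for every $k$.
\end{proof}

\subsection{Correction of an approximate solution}
\begin{proof}[Proof of Proposition \ref{step}]
\emph{Removal of the oscillating terms.} Let $Z\in\omega^{C-N}\W(\Lambda)$ be real, with labels that are zero or generators, and with $\Pi'LZ$ negligible. Let $R$ act as $R_t$ on the label $t$. Define $V_1=Z$ and, for $2\le k\le K$,
$$Q_k=\sum_{l=2}^k\ \sum_{k_1+\dots+k_l=k}\Phi^{(l)}(V_{k_1},\dots,V_{k_l}),\qquad V_k=-R\,\Pi'Q_k .$$
Both $Q_k$ and $V_k$ are values at $(Z,\dots,Z)$ of $k$-linear maps that add labels. Each of their terms involves at most $k$ applications of $R$ and $2k$ derivatives. So these maps send $k$ elements of $\W(\Lambda)$ into $\omega^{Ck}\W(\Lambda)$.

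Put $X=V_1+\dots+V_K$, summed over labels as an ordinary real function. For $N_0$ large, Taylor's formula and Lemma~\ref{packets}(a) give on $\overline U$
\begin{gather}
\Phi(u+du(X))=\mathcal F(Z)+O(\omega^{-K}),\label{reduced}\\
\mathcal F(Z)=\Phi(u)+\Pi_0LZ+\Pi_0\Phi^{(2)}(Z,Z)+\sum_{k=3}^K\Pi_0Q_k .\notag
\end{gather}

\emph{Removal of the remaining terms.} Put $A_j=\omega^{-N}\sigma^{-j/4}$ and $\Lambda_j=\sqrt{\mu_{nj}}$. For $0\le j\le J$ we construct $Z_j\in\omega^{C-N}\W(\Lambda_j)$ as above, involving only generators of index at most $nj$, such that
\begin{equation}\label{ind}
\mathcal F(Z_j)\in A_j^2\,\W_0(\Lambda_j)\quad\text{on }\overline U .
\end{equation}
By (\ref{res}) we can start with $Z_0=0$.

Assume (\ref{ind}) for some $j<J$. Extend $A_j^{-2}\mathcal F(Z_j)$ from $\overline U$ to $\R^n$ by a linear extension operator bounded on every $C^k$. By Lemma~\ref{background}(ii), the extension is $-\sum_rf_r\nu_r$ with real $f_r\in\W_0(\Lambda_j)$. By (\ref{X0}) there is a constant $\gamma$ such that $c_r=f_r+\gamma d_r\ge1$ for all $r$. On $\overline U$ we then have
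\begin{equation}\label{cancel}
\mathcal F(Z_j)+\gamma A_j^2LX^0+A_j^2\sum_rc_r\nu_r=0 .
\end{equation}
Let $H_r$ be given by Lemma~\ref{back} for the function $c_r$ and the index $nj+r$. Put
$$Z_{j+1}=Z_j+\gamma A_j^2X^0+A_jH,\qquad H=H_1+\dots+H_n .$$
Expand $\mathcal F(Z_{j+1})$ by multilinearity. By (F1), a term with exactly one factor $H$ has nonzero label and drops out. So do the terms $\Phi^{(2)}(H_r,H_{r'})$ with $r\ne r'$. What is left is
$$\mathcal F(Z_j)+\gamma A_j^2LX^0+A_j^2\sum_r\Pi_0\Phi^{(2)}(H_r,H_r),$$
together with terms of degree $k\ge2$ containing the new $X^0$ and terms of degree $k\ge3$ containing at least two factors $H$.

By (\ref{cancel}) and Lemma~\ref{back}, the displayed sum lies in $A_j^2\sigma^{-1/2}\W_0(\Lambda_{j+1})$ on $\overline U$. The other two kinds of terms lie in $\W_0(\Lambda_{j+1})$ with factors $A_j^2\omega^{Ck-N(k-1)}$ and $A_j^2\omega^{Ck-N(k-2)}$ respectively. For $N_0$ large, depending only on $n$, both factors are at most $A_j^2/\omega$. This proves (\ref{ind}) for $j+1$.

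\emph{Smoothing.} Let $X$ correspond to $Z_J$. By (\ref{reduced}), (\ref{ind}) and the choice of $J$ and $K$, we have $\Phi(u+du(X))=o(\omega^{-P})$ on $\overline U$. Put $v=\chi\,du(X)$, where $\chi$ is a fixed cutoff supported in $|x|<2R_0$ and equal to one near $\overline U$. By (F2),
$$\|v\|_{C^k}\le C_k\,\omega^{C-N}(\sigma^2\omega)^k .$$
Define $w'$ by $\widehat{w'}(\xi)=\chi_0(\xi/\omega^2)\hat v(\xi)$, where $\chi_0$ is smooth, real, even, supported in the unit ball and equal to one near zero. Then $\|w'-v\|_{C^1}\le C_k\omega^{-2(k-1)}\|v\|_{C^k}$ for every $k\ge1$, which is negligible. Also $\|w'\|_{C^0}=O(\omega^{C-N})$. Both conclusions follow for large $\omega$.
\end{proof}

\subsection{Deformations of five-dimensional metrics}\label{five}
For $n=5$ the blocks are two definite planes and a line. We omit the equation $\Phi_5=0$, and at the end define $\Omega^2$ to be the eigenvalue of $g^{-1}G$ on the line. There are now four equations, so we use four covectors $\alpha_r$, labels in $\R^4$, and four indices $i$ in each round of the correction. Two further changes are needed.

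First, in (\ref{type}) we replace the conditions on $\beta$ and $B'$ by $\Gamma_2^5\ne0$ (by $\Gamma_4^5\neq0$ for type 2), and we drop condition (i) of Lemma~\ref{background}. By (\ref{var}), a generic $2$-jet has $\Gamma_2^5\Gamma_4^5\ne0$ and admits, for each type, an open set of covectors annihilating the plane with $B>0$. By (\ref{nu0}), two generic covectors of each type give a basis of backreactions. We extend them to nearby jets by keeping their components $\xi_a$ constant.

Second, we modify the proof of Lemma~\ref{packets}. If both types occur in $\alpha^t$, we set $X_5=0$ and argue as before. If only type 1 occurs, we set $X_2=0$, eliminate $X_3$ and $X_4$, and multiply the first row by $\varrho$. The resulting operator on $(X_1,X_5)$ is
$$\begin{pmatrix}i\sa&0\\0&-\Gamma_2^5(y)\end{pmatrix}+O(\varrho).$$
The leading matrix has an $O(1)$ right inverse. It annihilates $(p_y,0)$, where $p_y$ is a normalized Gaussian with $\sa p_y=0$, chosen smoothly in the jet. The Neumann series then give (a) and (b). Type 2 is symmetric.

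Lemma~\ref{back} and Proposition~\ref{step} follow as before. This completes the proof of Theorem~\ref{main}. \qed

\section{Conclusion}
In dimension $n\ge5$, a conformal factor and an antisymmetric matrix of scalar fields suffice to pass locally, up to a diffeomorphism, between any two smooth metrics of the same signature. For $n\ge6$ the antisymmetric matrix alone suffices, and it has exactly $n(n-1)/2$ components. This gives the generalized Gauss theorem of \cite{PSC} with the number of fields predicted by that count, and it answers the smoothness question of \cite{LS} for the law (\ref{law}) in these dimensions.

The result is local. Of the scalar constraints allowed in \cite{LS} we have treated only the prescription of $\Omega$, and only for $n\ge6$. Our construction does not apply in dimensions three and four, where the function $\beta$ generically has no real zeros, and we make no claim about them.

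\end{document}
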